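\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\av}{\mathfrak{a}}

\begin{document}

\title[A direct existence proof for dynamic programming principles]
{A Direct Existence Proof for Viscosity Solutions of Dynamic Programming
Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Teso, Rossi and Ruiz-Cases proved that a monotone dynamic programming
principle (DPP) has a viscosity solution whenever its subsolutions form a
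nonempty family that is bounded from above. We give a simpler proof under the
same hypotheses. The solution is written down as a truncated infimum over test
functions and is verified by three short implications. The operator is never
extended beyond its test functions, and no supremum of subsolutions is taken.
The same formula produces a solution between any two ordered barriers, so that
existence and weak stability no longer depend on a comparison theorem. For the
DPP of the infinity fractional Laplacian, a step function then suffices as a
barrier.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se:intro}

Let $\av$ be a monotone operator, usually some kind of average. A model case is
\begin{equation}\label{eq:model}
\av(x,\varphi)=\frac{\alpha}{|B_{\sqrt\rho}|}\int_{B_{\sqrt\rho}(x)}\varphi(y)\,dy
+(1-\alpha)\sup_{\overline B_\rho(x)}\varphi,\qquad \alpha\in(0,1),\ \rho>0.
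\end{equation}
The associated \emph{dynamic programming principle} (DPP) asks for a function
with $u(x)=\av(x,u)$ in a domain $\Omega$ and $u=g$ outside. The operator is
defined only on a class $\X$ of functions, such as the bounded Borel ones, and
it need not map $\X$ into itself; see~\cite{LPS}. To get around this, del Teso,
Rossi and Ruiz-Cases~\cite{dTRR} defined viscosity solutions of the DPP by
testing with elements of $\X$. The central result of their theory is that such
solutions exist \cite[Theorems~2.14 and~3.2]{dTRR}.

This note has \textbf{two goals}.

\medskip
\noindent\textbf{Objective 1.} We give a simpler proof of that existence
theorem, in its full generality. The proof in~\cite{dTRR} builds upper and lower
extensions of $\av$ to all bounded functions, records their monotonicity and
their ordering, and shows that they lead to an equivalent notion of solution.
It then proves that the supremum of all subsolutions is a subsolution, applies
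an extended operator to obtain a second subsolution, and identifies the two.

We use a single function and the original definition. If $M$ is an upper bound
for the subsolutions, the solution is given in $\Omega$ by
\[
u(x)=\min\Big\{M+1,\ \inf\big\{\av(x,\psi):\ \psi\in\X
\text{ lies above every subsolution}\big\}\Big\}.
\]
This function lies above every subsolution by the definition of a subsolution.
That fact makes it a subsolution, and being a subsolution makes it a
supersolution. The truncation at $M+1$ also supplies a bound that is asserted
without proof in~\cite{dTRR}; see Remark~\ref{rem:bound}.

\medskip
\noindent\textbf{Objective 2.} We shorten the way from barriers to solutions.
In~\cite{dTRR} one constructs \emph{strict} classical barriers and applies a
comparison theorem, which has three further hypotheses, to bound all
subsolutions. If $M+1$ is replaced by a supersolution, our formula gives a
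solution directly from any ordered pair of barriers. For the infinity fractional
Laplacian, the main application in~\cite{dTRR}, the construction of barriers
reduces to a one-line estimate.

\subsection{Comments on earlier work.}
The framework and the existence theorem are due to~\cite{dTRR}, and we know of
no other proof of that theorem. Its proof there adapts that of Liu and
Schikorra~\cite{LS}, who assume that $\X$ is preserved by the operator and by
pointwise suprema. Perron's method was applied earlier to a discrete equation
by Armstrong and Smart~\cite{AS}.

The order-theoretic idea behind these arguments, and behind ours, is that of
Knaster~\cite{K} and Tarski~\cite{T}, although we invoke no fixed point theorem.
Infima over majorizing test functions appear in~\cite{dTRR} as one of the two
extensions of $\av$. Our contribution is to start from the truncated infimum,
which makes the other steps unnecessary. Working between ordered barriers is
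the usual form of Perron's method for PDEs~\cite{I}. Step functions are used as
barriers in~\cite{LS}, and barriers that exploit the tail of a nonlocal kernel
are standard \cite[Section~5]{RO}.

For completeness we also prove the comparison and convergence theorems
of~\cite{dTRR}. There we only condense the arguments of~\cite{LS} and of Barles
and Souganidis~\cite{BS}, and claim no new idea.

\subsection{Structure of the paper.}
Section~\ref{se:def} contains the definitions and statements.
Section~\ref{se:exist} proves the two existence results and depends on nothing
that follows it. Section~\ref{se:conv} treats comparison and convergence, and
Section~\ref{se:ex} gives two examples.

\section{Definitions and main results}\label{se:def}

Let $\Omega\subset\RR^N$ be open and let $g\colon\RR^N\setminus\Omega\to\RR$ be
bounded. Let $\overline\X$ be the set of bounded functions on $\RR^N$, and let
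$\X\subset\overline\X$ be an arbitrary subset, whose elements are the test
functions. Inequalities between functions are meant pointwise in $\RR^N$ unless
a smaller set is indicated. We consider
\begin{equation}\label{eq:DPP}
\begin{cases}
\A(x,u,u(x))=0, & x\in\Omega,\\
u(x)=g(x), & x\in\RR^N\setminus\Omega,
\end{cases}
\end{equation}
where $\A\colon\Omega\times\X\times\RR\to\RR$ always satisfies:
\begin{enumerate}[label=(\alph*)]
\item $\A(x,\psi,t)\le\A(x,\varphi,t)$ whenever $\varphi\le\psi$;
\item $t\mapsto\A(x,\varphi,t)$ is nondecreasing;
\item $t\mapsto\A(x,\varphi,t)$ has exactly one zero, denoted by
$\av(x,\varphi)$.
\end{enumerate}
By (b) and (c), $\A(x,\varphi,t)$ has the sign of $t-\av(x,\varphi)$. If
$\varphi\le\psi$, then (a) gives $\A(x,\psi,\av(x,\varphi))\le0$. Hence
\begin{equation}\label{eq:mono}
\varphi\le\psi\quad\Longrightarrow\quad\av(x,\varphi)\le\av(x,\psi)
\qquad\text{for all }x\in\Omega,\ \varphi,\psi\in\X .
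\end{equation}

\begin{Definition}[{\cite[Definition 2.10]{dTRR}}]\label{def:visc}
A function $u\in\overline\X$ is a \emph{viscosity subsolution}
of~\eqref{eq:DPP} if $u\le g$ outside $\Omega$ and
\[
u(x)\le\av(x,\psi)\qquad\text{for all }x\in\Omega\text{ and all }
\psi\in\X\text{ with }\psi\ge u.
\]
It is a \emph{viscosity supersolution} if $u\ge g$ outside $\Omega$ and
\[
u(x)\ge\av(x,\varphi)\qquad\text{for all }x\in\Omega\text{ and all }
\varphi\in\X\text{ with }\varphi\le u.
\]
It is a \emph{viscosity solution} if it is both.
\end{Definition}

We often omit the word ``viscosity''. By~\eqref{eq:mono}, a function $u\in\X$
is a subsolution exactly when $u\le g$ outside $\Omega$ and $u\le\av(\cdot,u)$
in $\Omega$, and similarly for supersolutions.

\begin{Remark}
The last line of \cite[Definition~2.10]{dTRR} has $u\in\X$ for solutions. This
is a misprint for $u\in\overline\X$, as the remarks around Theorem~3.2 there
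make clear. The displayed definition of $\overline\X$ in~\cite{dTRR} asks only
for boundedness in $\Omega$. Section~\ref{se:exist} is valid word for word under
that convention too.
\end{Remark}

\begin{Remark}[Reflection]\label{rem:refl}
Replace $\X$, $g$ and $\A$ by $-\X$, $-g$ and $-\A(x,-\varphi,-t)$. This
preserves (a)--(c), and $u\mapsto-u$ exchanges the subsolutions of either
problem with the supersolutions of the other.
\end{Remark}

\subsection{Existence.}
The main theorem combines Theorems 2.14 and 3.2 of~\cite{dTRR}.

\begin{Theorem}\label{thm:main}
Assume one of the following:
\begin{enumerate}
\item[\textup{(H)}] problem~\eqref{eq:DPP} has a subsolution, and its
subsolutions are uniformly bounded from above;
\item[\textup{(H$^*$)}] problem~\eqref{eq:DPP} has a supersolution, and its
supersolutions are uniformly bounded from below.
\end{enumerate}
Then~\eqref{eq:DPP} has a viscosity solution. Under \textup{(H)} the pointwise
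supremum of all subsolutions is a solution, and under \textup{(H$^*$)} so is the
pointwise infimum of all supersolutions.
\end{Theorem}

The following variant assumes neither (H) nor (H$^*$).

\begin{Theorem}\label{thm:barrier}
Let $\underline w$ be a subsolution and $\overline w$ a supersolution
of~\eqref{eq:DPP}, with $\underline w\le\overline w$. Then there is a viscosity
solution $u$ with $\underline w\le u\le\overline w$.
\end{Theorem}

A family of schemes $\{\A_\rho\}_{\rho>0}$ is \emph{weakly stable} if it has
viscosity solutions $u_\rho$ with $\sup_\rho\sup_{\RR^N}|u_\rho|<\infty$. By
Theorem~\ref{thm:barrier}, ordered barriers bounded independently of $\rho$ are
enough for this.

\subsection{Comparison.}
To bound \emph{every} subsolution one can use the next result, which is
\cite[Theorem~2.15]{dTRR}.

\begin{Theorem}\label{thm:comp}
Suppose that, for all $\phi\in\X$ and $c\in\RR$, we have $\phi+c\in\X$ and
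\[
\A(x,\phi+c,\phi(x)+c)=\A(x,\phi,\phi(x)),\qquad
|\A(x,\phi,\phi(x))-\A(x,\phi,\phi(x)-\varepsilon)|\le\Lambda_\phi(\varepsilon)
\]
for $x\in\Omega$ and small $\varepsilon>0$, where $\Lambda_\phi(0^+)=0$. Let
$w\in\X$ satisfy $w\ge g$ outside $\Omega$ and $\A(x,w,w(x))\ge\delta>0$ in
$\Omega$. Then every subsolution $v$ satisfies $v\le w$.
\end{Theorem}

Reflection gives the corresponding lower bound for supersolutions, with
$\phi(x)+\varepsilon$ in the continuity hypothesis.

\subsection{Convergence.}
Consider the boundary value problem
\begin{equation}\label{eq:PDE}
F(x,u,\nabla u,D^2u)=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega.
\end{equation}
Upper and lower stars on $F$, $g$ and $u$ denote semicontinuous envelopes. For
$\phi\in C_b^\infty(\RR^N)$ write
$J\phi(x)=(x,\phi(x),\nabla\phi(x),D^2\phi(x))$. In $\Omega$ set
$G_-[\phi]=F_*(J\phi)$ and $G_+[\phi]=F^*(J\phi)$, and on $\partial\Omega$ set
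\[
G_-[\phi]=\min\{\phi-g^*,F_*(J\phi)\},\qquad
G_+[\phi]=\max\{\phi-g_*,F^*(J\phi)\}.
\]
A bounded $u$ is a subsolution of~\eqref{eq:PDE} if $G_-[\phi](x)\le0$ whenever
$x\in\overline\Omega$, $\phi\ge u^*$ on $\overline\Omega$ and $\phi(x)=u^*(x)$.
Supersolutions are defined symmetrically with $G_+$ and $u_*$.

Put $\B(x,\varphi,t)=\A(x,\varphi,t)$ for $x\in\Omega$ and
$\B(x,\varphi,t)=t-g(x)$ otherwise, and define $\B_\rho$ from $\A_\rho$ in the
same way. Assume $C_b^\infty(\RR^N)\subset\X$. The family is \emph{consistent}
if, for each $x\in\overline\Omega$ and $\phi\in C_b^\infty(\RR^N)$, there is a
positive function $\omega$ with $\omega(0^+)=0$ such that
\begin{equation}\label{eq:cons}
\begin{aligned}
\liminf_{\rho\to0^+,\,y\to x,\,\xi\to0}
\B_\rho(y,\phi+\xi,\phi(y)+\xi-\omega(\rho))&\ge G_-[\phi](x),\\
\limsup_{\rho\to0^+,\,y\to x,\,\xi\to0}
\B_\rho(y,\phi+\xi,\phi(y)+\xi+\omega(\rho))&\le G_+[\phi](x).
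\end{aligned}
\end{equation}
All such limits allow $y=x$ and $\xi=0$. The last statement is
\cite[Theorem~2.17 and Corollary~2.19]{dTRR}.

\begin{Theorem}\label{thm:conv}
Let $\{\A_\rho\}$ be consistent and weakly stable. Then
\[
\overline u(x)=\limsup_{\rho\to0^+,\,y\to x}u_\rho(y)\qquad\text{and}\qquad
\underline u(x)=\liminf_{\rho\to0^+,\,y\to x}u_\rho(y)
\]
are an upper semicontinuous subsolution and a lower semicontinuous supersolution
of~\eqref{eq:PDE}, respectively. If, in addition, every such subsolution lies
below every such supersolution on $\overline\Omega$, then $u_\rho$ converges
locally uniformly on $\overline\Omega$ to the unique solution of~\eqref{eq:PDE}.
\end{Theorem}

\section{Existence of viscosity solutions}\label{se:exist}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By reflection we may assume (H). Let $\cS$ be the set of subsolutions, let
$M\in\RR$ be an upper bound for all of them, and let
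\[
\cU=\{\psi\in\X:\ \psi\ge v\text{ for all }v\in\cS\}.
\]
With $\inf\emptyset=+\infty$, define $u=g$ outside $\Omega$ and
\begin{equation}\label{eq:formula}
u(x)=\min\Big\{M+1,\ \inf_{\psi\in\cU}\av(x,\psi)\Big\},\qquad x\in\Omega.
\end{equation}

(i) \emph{$u$ lies above every $v\in\cS$.} Indeed, $v\le g$ outside $\Omega$,
while in $\Omega$ we have $v\le M$ and $v\le\av(\cdot,\psi)$ for each
$\psi\in\cU$. Since $\cS\ne\emptyset$, it follows that $u$ is bounded.

(ii) \emph{$u$ is a subsolution.} A test function $\psi\ge u$ belongs to $\cU$
by (i), so $u\le\av(\cdot,\psi)$ in $\Omega$. In particular $u\le M$, so the
truncation in~\eqref{eq:formula} is inactive.

(iii) \emph{$u$ is a supersolution.} A test function $\varphi\le u$ lies below
every $\psi\in\cU$ by (ii). Hence~\eqref{eq:mono} gives
$\av(x,\varphi)\le\inf_{\psi\in\cU}\av(x,\psi)=u(x)$ for $x\in\Omega$.

Thus $u$ is a solution, and by (i) and (ii) it is the supremum of $\cS$.
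\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Now let $\cS$ consist of the subsolutions below $\overline w$, so that
$\underline w\in\cS$. Define $\cU$ and $u$ as before, with $\overline w(x)$ in
place of $M+1$. Then $u\le\overline w$, and the arguments in (i) and (ii) show
that $u\ge\underline w$ and $u\in\cS$. Let $\varphi\le u$ be a test function and
let $x\in\Omega$. As in (iii), $\av(x,\varphi)\le\av(x,\psi)$ for all
$\psi\in\cU$. Also $\av(x,\varphi)\le\overline w(x)$, because $\overline w$ is a
supersolution above $\varphi$. Therefore $\av(x,\varphi)\le u(x)$.
\end{proof}

\begin{Remark}\label{rem:bound}
Hypothesis (H) applies only to functions already known to be bounded. The proof
in~\cite{dTRR} applies it to the untruncated infimum, whose boundedness is
stated without argument. This needs justification, because $\av$ need not
preserve boundedness. For example, take $\Omega=(0,1)$, $g=0$,
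$\X=\overline\X$ and $\A(x,\varphi,t)=t-\varphi(2)/x$. Then (a)--(c) and (H)
hold, but $\av(\cdot,1)$ is unbounded. Step (ii) shows that the assertion
in~\cite{dTRR} is nevertheless true.
\end{Remark}

\begin{Remark}
Theorem~\ref{thm:main} contains the Knaster--Tarski theorem for subsets of
$\Omega$, so an argument of this kind is to be expected. Given an
inclusion-preserving map $\Phi$ on these subsets, take $\X=\overline\X$, $g=0$
and $\A(x,\varphi,t)=t-\mathbf 1_{\Phi(\Omega\cap\{\varphi\ge1\})}(x)$. Then (H)
holds with $M=1$, and a solution is the indicator of a set $E$ with $\Phi(E)=E$.
\end{Remark}

\section{Comparison and convergence}\label{se:conv}

Both proofs use the same inequality. Let $v$ be a subsolution
of~\eqref{eq:DPP}, let $\phi$ be bounded, and put $m=\sup_{\RR^N}(v-\phi)$. If
$\phi+m\in\X$, then $\B(y,\phi+m,v(y))\le0$ for every $y$. Since $\B$ is
nondecreasing in its last variable,
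\begin{equation}\label{eq:contact}
v(y)-\phi(y)\ge m-\varepsilon\quad\Longrightarrow\quad
\B(y,\phi+m,\phi(y)+m-\varepsilon)\le0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Suppose that $m=\sup(v-w)>0$. For small $\varepsilon\in(0,m)$ choose $y$ with
$v(y)-w(y)\ge m-\varepsilon$. Then $y\in\Omega$, and~\eqref{eq:contact} gives
\[
0\ge\A(y,w+m,w(y)+m)-\Lambda_{w+m}(\varepsilon)
\ge\delta-\Lambda_{w+m}(\varepsilon).
\]
Letting $\varepsilon\to0^+$ yields a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Half-relaxed limits are semicontinuous, and by symmetry it suffices to treat
$\overline u$. Let $\phi\in C_b^\infty(\RR^N)$ satisfy $\phi\ge\overline u$ on
$\overline\Omega$, with equality at $x_0\in\overline\Omega$. If
$x_0\in\partial\Omega$ and $\phi(x_0)\le g^*(x_0)$, there is nothing to prove.
Otherwise $\overline u\le\phi$ in some ball $B_r(x_0)$. This is clear for
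$x_0\in\Omega$. For $x_0\in\partial\Omega$ it holds because $u_\rho=g$ outside
$\overline\Omega$ and $g^*(x_0)<\phi(x_0)$.

Add to $\phi$ a large multiple of $|x-x_0|^4/(1+|x-x_0|^4)$. This leaves
$G_-[\phi](x_0)$ unchanged, and we obtain $\phi>\overline u$ away from $x_0$
and $\phi\ge u_\rho+1$ outside $B_r(x_0)$ for all $\rho$. Take $\omega$
from~\eqref{eq:cons} for this $\phi$ and $x_0$. Set $m_\rho=\sup(u_\rho-\phi)$
and choose $y_\rho$ with
$u_\rho(y_\rho)-\phi(y_\rho)\ge m_\rho-\omega(\rho)$.

The $m_\rho$ are bounded, and $\limsup_{\rho\to0^+}m_\rho\ge0$ since
$\overline u(x_0)=\phi(x_0)$. So $m_\rho\to m\ge0$ along some sequence
$\rho\to0^+$. Along it, $y_\rho$ eventually lies in $B_r(x_0)$, and we may
assume $y_\rho\to y$. Then $0\le m\le\overline u(y)-\phi(y)$, which forces
$y=x_0$ and $m=0$. By~\eqref{eq:contact},
\[
\B_\rho\big(y_\rho,\phi+m_\rho,\phi(y_\rho)+m_\rho-\omega(\rho)\big)\le0,
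\]
and~\eqref{eq:cons} gives $G_-[\phi](x_0)\le0$.

Under the additional hypothesis, $\overline u=\underline u=:u$ on
$\overline\Omega$. Then $u$ is continuous there, and $u_{\rho_n}(x_n)\to u(x)$
whenever $\rho_n\to0^+$ and $x_n\to x$ in $\overline\Omega$. This is locally
uniform convergence. Any solution $v$ satisfies $v^*\le u\le v_*$ on
$\overline\Omega$, which proves uniqueness.
\end{proof}

\section{Examples}\label{se:ex}

Here $\X$ is the set of bounded Borel functions and $K=\sup|g|$. The data are
not assumed to be measurable.

\subsection{Averages that preserve constants.}
If $\av(x,c)=c$ for every constant $c$, then $-K$ and $K$ are ordered barriers.
Theorem~\ref{thm:barrier} gives a solution with $|u|\le K$ in any open set
$\Omega$, bounded or not. This covers~\eqref{eq:model}.

\subsection{The infinity fractional Laplacian.}
Let $\Omega$ be bounded with diameter $d>0$, let $f\colon\Omega\to\RR$ be
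bounded, and let $s\in(1/2,1)$. On $(\rho^{1/(2s)},\infty)$ consider the
probability measure $d\nu_\rho=2s\rho\,\eta^{-1-2s}\,d\eta$, and put
\[
I_\rho(x,y,\varphi)=\int\varphi(x+\eta y)\,d\nu_\rho(\eta).
\]
For the equation $-\Delta_\infty^su=f$ of~\cite{BCF}, the scheme obtained
from~\cite{dTEL} and studied in \cite[Section~8.6]{dTRR} is
$\A_\rho(x,\varphi,t)=\frac{C_s}{s\rho}(t-\av_\rho(x,\varphi))$, where $C_s>0$
is a constant and
\[
\av_\rho(x,\varphi)=\frac12\sup_{|y|=1}I_\rho(x,y,\varphi)
+\frac12\inf_{|y|=1}I_\rho(x,y,\varphi)+\frac{s\rho}{C_s}f(x).
\]
Conditions (a)--(c) are immediate.

\begin{Proposition}
For every $\rho>0$ this DPP has a viscosity solution with
\[
|u_\rho|\le K+L,\qquad L=\frac{s}{C_s}\max\{d^{2s},\rho\}\sup_\Omega|f|.
\]
In particular, the schemes with $0<\rho\le d^{2s}$ are weakly stable.
\end{Proposition}

\begin{proof}
Let $w=K+L\mathbf 1_\Omega\in\X$ and
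$\theta=\nu_\rho(\{\eta>d\})=\min\{1,\rho d^{-2s}\}$, so that
$L\theta=\frac{s\rho}{C_s}\sup_\Omega|f|$. If $x\in\Omega$, $|y|=1$ and
$\eta>d$, then $x+\eta y\notin\Omega$. Therefore
\[
|\av_\rho(x,\pm w)|\le K+L(1-\theta)+\frac{s\rho}{C_s}\sup_\Omega|f|=K+L=w(x),
\qquad x\in\Omega.
\]
Since $|g|\le w$ outside $\Omega$, the functions $-w\le w$ are a subsolution and
a supersolution. Apply Theorem~\ref{thm:barrier}.
\end{proof}

In~\cite{dTRR}, existence for this DPP is obtained for small $\rho$ from the
explicit profile $(R^2-|x|^2)_+^s$, a reduction to one dimension for radial
functions, a consistency estimate and the comparison theorem. The proof above
uses none of these.

\end{document}
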